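\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\Err}{\operatorname{Err}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\E}{\mathcal E}
\newcommand{\R}{\mathbb R}
\allowdisplaybreaks

\begin{document}
\title{The optimal spectral convergence rate of landmark diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Roseland approximates the eigenpairs of the Laplace--Beltrami operator by letting $n$ data points diffuse through $m=n^\beta$ landmarks, $0<\beta<1$. We determine how accurate it can be. On a closed $d$-dimensional manifold, the smallest error for eigenvalues and eigenfunctions in $L^\infty$, over all landmark sets and all bandwidths, is of exact order $m^{-2/d}\log m$. The rate is attained by unweighted landmarks. It is also attained by weighted landmarks computed from the point cloud alone, without knowledge of the manifold or the sampling density. The reason is an identity by which suitable landmarks cancel the drift caused by the randomness of the data. For independent random landmarks and $d\ge3$, we show that the optimal rate is exactly $(\log m/m)^{2/(d+2)}$.

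\smallskip\noindent
Keywords: graph Laplacian, diffusion maps, landmark design, Roseland, spectral convergence.
\end{abstract}

\section{Introduction}

Spectral embeddings such as the diffusion map (DM) \cite{CL} describe a point cloud through the leading eigenvectors of a graph Laplacian. These are expensive to compute for large datasets. Roseland, analyzed by Shen and Wu \cite{SW}, routes every step of the diffusion through $m\ll n$ landmarks, so that only the singular value decomposition (SVD) of an $n\times m$ matrix is needed.

The main theorem of \cite{SW} concerns a Gaussian kernel of bandwidth $\sqrt\epsilon$, simple eigenvalues, and independent landmarks with density $p_Y\propto p_X^{-2}$, where $p_X$ is the density of the data. It bounds the eigenvalue error and the $L^\infty$ eigenfunction error by constant multiples of
\[
\epsilon^{3/4}+\frac{\sqrt{\log m}}{\sqrt m\,\epsilon^{2d+2}}
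\qquad\text{and}\qquad
\epsilon^{1/2}+\frac{\sqrt{\log m}}{\sqrt m\,\epsilon^{2d+3/2}}.
\]
At best these are $(\log m/m)^{3/(16d+22)}$ and $(\log m/m)^{1/(8d+8)}$. Shen and Wu ask for the optimal rate and for an algorithm that attains it, and they leave the design of landmarks open. We answer these questions for Roseland.

\subsection{Related work -- spectral convergence}
For graph Laplacians on all $n$ points, rates in $L^2$ are given in \cite{CG,CW} and rates in $L^\infty$ in \cite{DWW,CGL,WR}. Poisson point clouds in Euclidean domains are treated by homogenization in \cite{AV}, and first order expansions are derived in \cite{BP}. Garc\'ia Trillos, Li and Venkatraman \cite{GLV} obtain the rate $n^{-2/(d+4)}$, up to logarithms, for eigenvalues and for eigenvectors in $H^1$. They show that it is minimax for a density-dependent operator. Landmark diffusion has been extended to sensor fusion \cite{LAD} and to vector diffusion maps \cite{LAVDM}, with bias and variance estimates and with normalizations that remove the sampling densities. We know of no improvement of the spectral rate of \cite{SW}, and of no lower bound.

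\subsection{Related work -- landmark design}
Schreiber \cite{Sch} chooses landmarks by aligning kernel translates with an eigenspace of a fixed kernel. Quadrature on manifolds and point clouds is studied in \cite{LSS,Mh}. We use three known techniques from quadrature theory: the fixed point construction of equal-weight rules \cite{BRV,GG}, the duality construction of positive rules \cite{MNW}, and compression by Carath\'eodory's theorem \cite{HOL}. Our lower bound is related to the question of how many components a Gaussian mixture needs, which is treated by other methods in \cite{MWY}.

\subsection{Our contribution}
We prove that the optimal error of Roseland is of order $m^{-2/d}\log m$, including the logarithm (Theorem \ref{T1}). We show that a linear condition on the affinity matrix guarantees this rate, and that the condition can be met using only the data (Theorem \ref{T2}). In the original setting of random landmarks, we improve the rate to $(\log m/m)^{2/(d+2)}$ for $d\ge3$ and prove that this is sharp (Theorem \ref{T3}). Multiple eigenvalues are allowed throughout.

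\subsection{Organization of the paper}
Section \ref{S2} describes the algorithm, Section \ref{S3} states the results, and Section \ref{S4} discusses their scope. The proofs are in the appendices.

\section{Summary of the Roseland algorithm}\label{S2}

\subsection{The Roseland algorithm}
Let $\X=\{x_i\}_{i=1}^n$ and $\Y=\{y_l\}_{l=1}^m$ lie in $\R^D$, and let $K_\epsilon(x,y)=e^{-|x-y|^2/\epsilon}$. Given weights $w_l>0$, set
\[
W_{il}=\sqrt{w_l}\,K_\epsilon(x_i,y_l),\qquad D^{(\mathrm R)}=\operatorname{diag}(WW^\top\mathbf 1).
\]
The algorithm of \cite{SW} is the \emph{unweighted} case $w_l=1$. Let $1=\sigma_0\ge\sigma_1\ge\cdots$ be the singular values of $(D^{(\mathrm R)})^{-1/2}W$. Multiplying the left singular vectors by $(D^{(\mathrm R)})^{-1/2}$ gives eigenvectors $\hat u_i$ of $(D^{(\mathrm R)})^{-1}WW^\top$. As in \cite{SW}, we extend them to functions, and we put
\[
\hat\lambda_i=\frac{2(1-\sigma_i^2)}{\epsilon},\qquad
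\hat u_i(x)=\frac{\sum_{j,l}w_lK_\epsilon(x,y_l)K_\epsilon(y_l,x_j)\hat u_i(x_j)}{\sigma_i^2\sum_{j,l}w_lK_\epsilon(x,y_l)K_\epsilon(y_l,x_j)}.
\]
The factor $2$ accounts for the second moment of the kernel.

\subsection{Calibrated landmarks}
\begin{definition}
A landmark set with numbers $\omega_l>0$ is \emph{$\kappa$-calibrated} if
\[
\max_{i\le n}\Big|\sum_l\omega_lK_\epsilon(x_i,y_l)-1\Big|\le\epsilon^\kappa.
\]
We then run Roseland with $w_l=\omega_l\big(\sum_iK_\epsilon(x_i,y_l)\big)^{-2}$.
\end{definition}

The following \emph{selection procedure} uses only $\mathbf K=(K_\epsilon(x_i,x_j))_{i,j\le n}$.
\begin{enumerate}
\item Find $\omega^0\ge0$ with $\|\mathbf K\omega^0-\mathbf 1\|_\infty\le\epsilon^\kappa/2$ by linear programming.
\item Let $\mathbf K'$ be the SVD truncation of $\mathbf K$ to rank $m-1$. By Carath\'eodory's elimination, find $\omega\ge0$ with at most $m$ nonzero entries such that $\mathbf K'\omega=\mathbf K'\omega^0$ and $\mathbf 1^\top\omega=\mathbf 1^\top\omega^0$.
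\item Take the data points in the support of $\omega$ as landmarks.
\end{enumerate}

\section{Spectral convergence under the manifold setup}\label{S3}

\subsection{Manifold model}
Let $M\subset\R^D$ be a smooth, closed, connected manifold of dimension $d$. The data are i.i.d.\ with a positive density $p=p_X\in C^4(M)$ with respect to the volume $dV$. Landmarks lie on $M$, and $m=[n^\beta]$ for a fixed $\beta\in(0,1)$. Let $0=\lambda_0<\lambda_1\le\cdots$ be the eigenvalues of $-\Delta$. Normalize $\hat u_i$ in $L^2(M)$ and define
\[
\Err_K=\inf_{(u_i)}\ \max_{i\le K}\Big(|\hat\lambda_i-\lambda_i|+\|\hat u_i-u_i\|_{L^\infty(M)}\Big).
\]
The infimum is over orthonormal systems with $-\Delta u_i=\lambda_iu_i$, so for simple eigenvalues it only selects signs. We set $\Err_K=\infty$ if $W$ has rank at most $K$. Constants may depend on $M$, $p$, $\beta$ and $K$, and $n$ is large.

\subsection{Designed landmarks}
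\begin{theorem}[Optimal spectral convergence]\label{T1}
There are constants $C_0$ and $K_0=K_0(M)$ such that the following hold with probability $1-O(n^{-2})$.
\begin{enumerate}
\item[(i)] Fix $K$. If $\epsilon=\epsilon(n)\to0$ and $\epsilon\ge C_0m^{-2/d}\log m$, there are $m$ unweighted landmarks for which $\Err_K\le C\epsilon$.
\item[(ii)] Fix $K\ge K_0$ and $a>0$. For all sets of at most $m$ landmarks, all weights and all $\epsilon>0$, we have $\Err_K\ge c\min(\epsilon,1)$. Moreover, for some $c_a>0$,
\[
\Err_K\ge m^{-(1+a)/d}\qquad\text{whenever }\epsilon\le c_am^{-2/d}\log m.
\]
\end{enumerate}
Consequently, for $K\ge K_0$, with or without weights,
\[
\inf_{|\Y|\le m,\ \epsilon>0}\Err_K\asymp m^{-2/d}\log m.
\]
\end{theorem}

The lower bounds allow the landmarks and the bandwidth to depend on $\X$, $M$ and $p$. Their proofs use the eigenfunction error only at the data points. The next theorem attains the rate without knowing $M$ or $p$.

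\begin{theorem}[Data-driven design]\label{T2}
There are $\kappa=\kappa(d,\beta)$ and $C_0$ such that the following holds with probability $1-O(n^{-2})$. Fix $K$, and let $\epsilon\to0$ with $\epsilon\ge C_0m^{-2/d}\log m$. Then every $\kappa$-calibrated landmark set satisfies $\Err_K\le C\epsilon$. The selection procedure is feasible and returns a $\kappa$-calibrated subset of $\X$ with at most $m$ points.
\end{theorem}

In terms of $n$ the rate is $n^{-2\beta/d}\log n$. It is smaller than $n^{-2/(d+4)}$ when $\beta>d/(d+4)$, and smaller than $n^{-1/2}$ when $\beta>d/4$. This does not conflict with the minimax bound of \cite{GLV}, because our target does not depend on $p$.

\subsection{Random landmarks}
\begin{theorem}[Random landmarks]\label{T3}
Let the landmarks be unweighted, independent of $\X$, and i.i.d.\ with density $p_Y\propto p^{-2}$. Let $\epsilon=\epsilon(n)$ be deterministic.
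\begin{enumerate}
\item[(i)] If $\epsilon\to0$ and $m\epsilon^{d/2}/\log^3m\to\infty$, then with probability $1-O(m^{-2})$,
\[
\Err_K\le C\Big(\epsilon+\frac{\log m}{m\epsilon^{d/2}}+\mathbf 1_{\{d\le2\}}\frac{(\log m)^{d/2}}{\sqrt m}\Big).
\]
\item[(ii)] Let $K\ge K_0$. If $d\ge3$, then for every choice of $\epsilon$ we have $\Err_K\ge c(\log m/m)^{2/(d+2)}$ with probability $1-O(m^{-2})$. If $d\le2$ and $\epsilon$ is as in (i), then $\mathbb P(\Err_K\le tm^{-1/2})\le Ct+o(1)$ for each $t>0$.
\end{enumerate}
\end{theorem}
For $d\ge3$, the choice $\epsilon=(\log m/m)^{2/(d+2)}$ makes the two bounds match.

\subsection{Idea of the analysis}
The rule $p_Y\propto p^{-2}$ of \cite{SW} removes the drift of the limiting diffusion. We replace $p$ by the kernel sum $q(y)\propto\sum_iK_\epsilon(x_i,y)$ at the same bandwidth. Let $\bar x(y)$ be the kernel-weighted mean of the data near $y$. In flat space, the mean displacement of one Roseland step from $x$ is then proportional to
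\[
\int\frac{K_\epsilon(x,y)}{q(y)}\big(\bar x(y)-x\big)\,dy=-\frac\epsilon2\int\nabla_y\frac{K_\epsilon(x,y)}{q(y)}\,dy=0.
\]
So the drift vanishes for each individual dataset. This leads to an error $O(\epsilon)$ with no separate sampling term. The landmarks only have to integrate Gaussians against $q^{-2}dV$ to polynomial accuracy, and this takes about $(\epsilon^{-1}\log\epsilon^{-1})^{d/2}$ nodes.

\section{Discussion and conclusion}\label{S4}
The accuracy of Roseland is limited by the resolution of the landmark set, and random landmarks fall short of this limit by a power of $m$. The lower bounds concern Roseland as defined above. They do not cover other kernels, landmarks off the manifold, or extrapolation in $\epsilon$. For random landmarks and $d\le2$, a logarithmic gap remains. We have not optimized $\kappa$ or $C_0$. The selection procedure works with an $n\times n$ matrix, and finding a fast version of it is open.

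\appendix
\section{Technical background for the proof}

Put $h^2=\epsilon/2$, $k=(2\pi h^2)^{-d/2}K_\epsilon$ and $\mathcal Kf=\int k(\cdot,y)f(y)\,dV(y)$. Let $\iota(x)=x$, let $\Pi_y$ be the orthogonal projection onto $T_yM$, and let $H_t$ be the heat kernel. Euclidean and geodesic distances on $M$ are comparable. We write $F=O_*(\delta)$ if, for all $i,j$,
\[
h^{i+j}|\nabla_x^i\nabla_{x'}^jF(x,x')|\le C_{ij}\,\delta\,h^{-d}e^{-c|x-x'|^2/h^2}.
\]

\subsection{Standard facts}
We use the following; see \cite{CL,BGV,Zw}.
\begin{enumerate}
\item[(F1)] $\mathcal Kf=f+\frac{h^2}2(\Delta f+c_Mf)+O(h^4\|f\|_{C^4})$ for a smooth function $c_M$, and $\|\mathcal Kf-f\|_{C^j}\le Ch^2\|f\|_{C^{j+2}}$.
\item[(F2)] $|\nabla_x^i\nabla_y^jH_t|\le Ct^{-(d+i+j)/2}e^{-c|x-y|^2/t}$ for $t\le1$, and these derivatives are bounded for $t\ge1$. Also
\[
\int k(x,y)k(y,x')\,dV(y)-H_{h^2}(x,x')=O_*(h),
\]
since both terms have the same Euclidean leading term in normal coordinates.
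\item[(F3)] The space $V_\Lambda=\operatorname{span}\{u_i:\lambda_i\le\Lambda^2\}$ has dimension at most $C\Lambda^d$ for $\Lambda\ge1$, and $\|u_i\|_\infty$ grows polynomially in $\lambda_i$. For $\chi\in C_c^\infty(\R)$, the kernel $\chi_\Lambda$ of $\chi(-\Delta/\Lambda^2)$ satisfies $|\nabla_x^j\chi_\Lambda(x,y)|\le C_{j,N}\Lambda^{d+j}(1+\Lambda|x-y|)^{-N}$.
\end{enumerate}

\subsection{Discrepancy at the kernel scale}
For a signed measure $\sigma$, let $\|\sigma\|_h=h^{-d}\sup|\int F\,d\sigma|$. The supremum is over $F$ supported in a ball of radius $h$ with $h^j|\nabla^jF|\le1$ for $0\le j\le d+1$. Suppose that $\vartheta>0$ varies by a bounded factor on balls of radius $h$. A partition of unity gives
\begin{equation}\label{W}
\Big|\int F\,d\sigma\Big|\le C\|\sigma\|_h\int\vartheta\,dV\qquad\text{if }h^j|\nabla^jF|\le\vartheta\text{ for }0\le j\le d+1.
\end{equation}
For Gaussian integrands we take $\vartheta$ to be a multiple of $e^{-|\cdot-x|/h}$. Let $\mu$ be the empirical measure of $\X$, and let $\rho_n=(\log n/n)^{1/d}$.

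\begin{lemma}\label{Ldisc}
On an event $\Omega$ of probability $1-O(n^{-2})$, we have $\|\mu-p\,dV\|_h\le C(\rho_n/h)^{d/2}$ for all $h\in[\rho_n,h_0]$, where $h_0=h_0(M)$.
\end{lemma}
\begin{proof}
It suffices to treat dyadic $h$. Every ball of radius $h$ lies in one of $O(h^{-d})$ coordinate cubes of side $Ch$. On that cube a test function has Fourier coefficients $O((1+|\xi|)^{-d-1})$, $\xi\in\mathbb Z^d$. By Bernstein's inequality, the integral of the mode $\xi$ against $\mu-p\,dV$ is at most $C\sqrt{h^d\log n/n}\,\log(2+|\xi|)$, except with probability $n^{-4}(2+|\xi|)^{-d-1}$. Take a union bound and sum over $\xi$.
\end{proof}

Testing with bump functions shows that on $\Omega$ the fill distance $\rho=\max_{x\in M}\operatorname{dist}(x,\X)$ is at most $C\rho_n$. Hence there is $\alpha=\alpha(d,\beta)\in(0,1)$ such that, on $\Omega$,
\begin{equation}\label{margin}
\rho\le h^{1+\alpha},\qquad\|\mu-p\,dV\|_h\le h^\alpha\qquad\text{for all small }h\ge m^{-1/d}.
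\end{equation}

\subsection{Quadrature}
For $\ell\in\mathbb N$ and $z\in\R^D$, let $g_{\ell,z}(y)=e^{-\ell|y-z|^2/2h^2}$. A product of $\ell$ functions $K_\epsilon(x_j,\cdot)$ equals some $g_{\ell,z}$ times a constant in $(0,1]$.

\begin{lemma}\label{Lgauss}
Fix $\ell$.
\begin{enumerate}
\item[(a)] The $L^\infty(M)$ distance from $g_{\ell,z}$ to $V_\Lambda$ is at most $Ce^{-c\Lambda^2h^2}+C_N\Lambda^{-N}$, for every $N$ and uniformly in $z$.
\item[(b)] If $|\sigma|(M)\le C$ and $|\int K_\epsilon(x,\cdot)\,d\sigma|\le\tau$ for all $x\in M$, then $|\int g_{\ell,z}\,d\sigma|\le C'\tau^{1/(2\ell)}$ for all $z\in\R^D$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $g_{\ell,z}(y)=\mathbb E_\ell\,e^{i\xi\cdot(y-z)}$, where $\xi\sim N(0,\ell h^{-2}I_D)$.

(a) The frequencies $|\xi|>\Lambda/2$ contribute the first term. Let $|\xi|\le\Lambda/2$, $\varphi(y)=\xi\cdot y$ and $\lambda_j>\Lambda^2$. Given a smooth $a_0$, put $a=a_0/(\lambda_j-|\nabla\varphi|^2)$. From $\int u_j(\Delta+\lambda_j)(e^{i\varphi}a)=0$ we get
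\[
\int u_je^{i\varphi}a_0=\int u_je^{i\varphi}a_1,\qquad a_1=-2i\nabla\varphi\cdot\nabla a-ia\Delta\varphi-\Delta a.
\]
Here $\|a_1\|_{C^l}\le C\lambda_j^{-1/2}\|a_0\|_{C^{l+2}}$. Iterating from $a_0=1$ gives $\int u_je^{i\varphi}=O(\lambda_j^{-N})$ for all $N$. Now sum over $j$ using (F3).

(b) We have $\mathbb E_1|\hat\sigma|^2=\iint K_\epsilon\,d\sigma\,d\sigma\le C\tau$. The density of the law $\mathbb E_\ell$ with respect to $\mathbb E_1$ has an $L^{2\ell/(2\ell-1)}$ norm that is finite and independent of $h$. Since $\hat\sigma$ is bounded, H\"older's inequality gives $\mathbb E_\ell|\hat\sigma|\le C(\mathbb E_1|\hat\sigma|^{2\ell})^{1/(2\ell)}\le C'\tau^{1/(2\ell)}$.
\end{proof}

The next lemma adapts the argument of \cite{BRV,GG} to a bounded density.

\begin{lemma}\label{Lequal}
Let $\bar\nu$ be a probability measure with density between two fixed positive constants. There is $c_*>0$ such that for $1\le\Lambda\le c_*m^{1/d}$, some $y_1,\dots,y_m\in M$ satisfy $\frac1m\sum_lf(y_l)=\int f\,d\bar\nu$ for all $f\in V_\Lambda$.
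\end{lemma}
\begin{proof}
Partition $M$ into sets $R_l$ of mass $1/m$ and geodesic diameter at most $\varrho=Cm^{-1/d}$, as in \cite{GL}. To do so, take the Voronoi cells of a net, each of mass at least $1/m$, and a spanning tree of their adjacency graph. Starting from the leaves, let each cell pass to its parent a part of itself of mass less than $1/m$, so that the mass it then holds is a multiple of $1/m$. Then subdivide. Pick $z_l\in R_l$, and take $c_*$ so small that $4\varrho\Lambda\le1$.

For $f\in V_\Lambda$, let $f^\sharp(x)=\sup_{B(x,1/\Lambda)}|\nabla^2f|$. With $\chi=1$ on $[0,1]$ we have $\nabla^2f(x')=\int\nabla^2_{x'}\chi_\Lambda(x',y)(f(y)-f(x))\,dV(y)$. By (F3) and the inequality $\iint_{|x-y|\le t}|f(x)-f(y)|\le Ct^{d+1}\|\nabla f\|_1$, it follows that $\|f^\sharp\|_1\le C\Lambda\|\nabla f\|_1$.

Define points depending continuously on $f$ by
\[
y_l(f)=\exp_{z_l}\frac{3\varrho\,\nabla f(z_l)}{\max(|\nabla f(z_l)|,1/6)}.
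\]
For $x\in R_l$, Taylor's formula gives
\[
f(y_l(f))-f(x)\ge2\varrho|\nabla f(x)|-\varrho/2-C\varrho^2f^\sharp(x).
\]
Let $V^0=\{f\in V_\Lambda:\int f\,d\bar\nu=0\}$. If $f\in V^0$ and $\int|\nabla f|\,d\bar\nu=1$, integration gives $\frac1m\sum_lf(y_l(f))\ge\frac32\varrho-C\varrho^2\Lambda$, which is positive for small $c_*$. So the continuous map that sends $f$ to the functional $g\mapsto\sum_lg(y_l(f))$ on $V^0$ points outward on the boundary of a convex body. By Brouwer's theorem it has a zero.
\end{proof}

\begin{lemma}\label{Lscat}
Fix $j>d+1$ and a function $v$ with $|v-1|\le1/4$. If $\rho$ is small, there is a positive measure $\omega$ on $\X$ such that, for all smooth $F$,
\[
\Big|\int F\,d\omega-\int Fv\,dV\Big|\le C\rho^j\|F\|_{C^j}.
\]
Moreover, $\|F\|_\infty\le2\max_\X|F|+C\rho^j\|F\|_{C^j}$.
\end{lemma}
\begin{proof}
The last bound follows from $\|F\|_\infty\le\max_\X|F|+C\rho\|\nabla F\|_\infty$ and interpolation. For the first we follow \cite{MNW}. Let $IF(y)$ be the value of $F$ at the data point nearest to $y$. The Sobolev inequality on balls of radius $\rho$ and interpolation give
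\[
\|IF-F\|_1\le C\sum_{l=1}^{d+1}\rho^l\|\nabla^lF\|_1\le\tfrac14\|F\|_1+C\rho^j\|F\|_{C^j}.
\]
Hence $|\int(F-IF)v|\le\frac12\|IF\|_1+C\rho^j\|F\|_{C^j}$. By the Hahn--Banach theorem, there is $g$ with $|g|\le\frac12$ and $|\int(F-IF)v-\int g\,IF|\le C\rho^j\|F\|_{C^j}$. Define $\omega$ by $\int F\,d\omega=\int(v+g)\,IF\,dV$.
\end{proof}

\section{Stability of the resolvent}

For a positive measure $\nu$ on $M$, define
\begin{gather*}
q(y)=\int k(x,y)\,d\mu(x),\qquad Af(y)=\frac1{q(y)}\int k(x,y)f(x)\,d\mu(x),\qquad\bar x=A\iota,\\
r(x)=\int k(x,y)q(y)\,d\nu(y),\qquad Tf(x)=\frac1{r(x)}\int k(x,y)q(y)Af(y)\,d\nu(y).
\end{gather*}
The choice $\nu\propto\sum_lw_l\delta_{y_l}$ gives Roseland: $(\hat\lambda_i,\hat u_i)$ are eigenpairs of $L=(I-T)/h^2$ on $C(M)$. Put $\varpi=r\mu$. Then $T$ is a Markov operator, self-adjoint in $L^2(\varpi)$, and its kernel with respect to $\varpi$ is
\[
t(x,x')=\frac1{r(x)r(x')}\int k(x,y)k(y,x')\,d\nu(y).
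\]
The resolvent $G_h=(1+L)^{-1}$ is a contraction on $C(M)$.

\subsection{From resolvents to eigenpairs}
Let $E$ be the sum of the eigenspaces of $-\Delta$ with eigenvalue at most $\lambda_K$. Let $U$ be the finite-dimensional space spanned by $E$ and by all $u$ such that $\Delta u$ differs by a constant from a product of two elements of $E$.

\begin{lemma}\label{Lspec}
Consider a sequence $(\mu,\nu,h)$ with $h\to0$, and let $\eta\to0$. Assume:
\begin{enumerate}
\item[(a)] $G_h=G_h^\circ+o(1)$ in operator norm on $C(M)$, where $G_h^\circ:C(M)\to C^1(M)$ is uniformly bounded;
\item[(b)] $\|G_h(1-\Delta)u-u\|_\infty$ tends to $0$ for each smooth $u$, and is $O(\eta)$ for each $u\in U$.
\end{enumerate}
Then $\Err_K=O(\eta)$.
\end{lemma}
\begin{proof}
The operators $G_h^\circ$ converge collectively compactly to $G=(1-\Delta)^{-1}$. For such sequences, the resolvents are eventually uniformly bounded on compact subsets of the resolvent set of $G$, and the Riesz projections around a nonzero eigenvalue eventually have the same rank as that of $G$ \cite[Chapter 5]{Ch}. Both properties pass to $G_h$ by (a).

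Let $Q$ be the Riesz projection of $G_h$ for a small circle around $\zeta_i=(1+\lambda_i)^{-1}$, $i\le K$. If $Gu=\zeta_iu$, then
\[
Qu-u=\frac1{2\pi\sqrt{-1}}\oint(\zeta-G_h)^{-1}(G_h-G)u\,\frac{d\zeta}{\zeta-\zeta_i}=O(\eta),
\]
and $(G_h-\zeta_i)Qu=Q(G_h-G)u=O(\eta)$. Thus $Q$ maps the eigenspace onto the range of $Q$. It follows that $|\hat\lambda_i-\lambda_i|=O(\eta)$, and that $\hat u_i$ is uniformly within $O(\eta)$ of an eigenfunction $\tilde u_i$ for $\lambda_i$.

Since $\varpi$ is invariant under $G_h$, (b) gives $\int\Delta u\,d\varpi=O(\eta)\varpi(M)$ for $u\in U$. So the normalized measures $\varpi$ and $dV$ give the same inner product on $E$ up to $O(\eta)$. The $\hat u_i$ are $\varpi$-orthogonal, so the $\tilde u_i$ are orthonormal up to $O(\eta)$. Apply Gram--Schmidt in each eigenspace.
\end{proof}

We apply the lemma to arbitrary sequences of configurations from the good events. The constant is then uniform over these events, since otherwise some sequence would contradict the lemma.

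\subsection{Comparison with the heat kernel}
In the rest of this appendix we assume
\begin{equation}\label{H}
\|\mu-p\,dV\|_h+\|\nu-p^{-2}dV\|_h\le C\delta,\qquad h\le\delta,\qquad\delta\log(1/h)\to0.
\end{equation}
In particular, $\mu$ and $\nu$ give mass $O(h^d)$ to balls of radius $h$. For $j\ge1$ we have
\begin{equation}\label{comp}
\begin{gathered}
|q-p|+|r-p^{-1}|+h^j|\nabla^jq|+h^j|\nabla^jr|\le C\delta,\\
\|\varpi-dV\|_h\le C\delta,\qquad t-H_{h^2}=O_*(\delta).
\end{gathered}
\end{equation}
To see this, treat $q$, $r$, $\varpi$ and $t$ in that order. Differentiate the defining integral and replace $\mu$ or $\nu$ by its limit using \eqref{W}. Then freeze $p$ at the point where the derivative is evaluated. Each replacement costs $O(\delta)$ after scaling, and the remaining integrals are given by (F1) and (F2). The bounds on $q$ use only the hypothesis on $\mu$.

Let $P=e^{h^2\Delta}$ and $L_0=(I-P)/h^2$. As in maximum norm estimates for finite elements, we test against a smoothed Green function,
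\[
\Gamma_z=(1+L_0)^{-1}H_{h^2}(z,\cdot)=h^2\sum_{l\ge1}(1+h^2)^{-l}H_{lh^2}(z,\cdot).
\]
By (F2), $|\nabla_z^i\nabla_y^j\Gamma_z(y)|\le C(h+|y-z|)^{2-d-i-j}$ if $d+i+j>2$. Otherwise the bound is logarithmic. Put
\[
\theta=(h+|\cdot-z|)^{-\max(d-1,1/4)},\qquad\Theta=(h+|\cdot-z|)^{-d}.
\]
Then $\theta\le C\Theta$, $\int\theta\le C$ and $\int\Theta\le C\log(1/h)$, with respect to $dV$ or $\varpi$. Write $f\prec\vartheta$ if $|f|\le C\vartheta$ and $h^{j-1}|\nabla^jf|\le C_j\vartheta$ for all $j\ge1$. For $i\ge1$ and $j\ge2$,
\begin{equation}\label{green}
\Gamma_z\prec\theta,\quad h^{j-2}|\nabla^j\Gamma_z|\le C\Theta,\quad h^{i-1}\nabla_z^i\Gamma_z\prec\Theta,\quad h^{i-1}|\nabla^i_z\Gamma_z|\le C\theta.
\end{equation}
Finally, let $\|\psi\|_*=\|\psi\|_\infty+\sum_{j=1}^{d+1}h^{j-1}\|\nabla^j\psi\|_\infty$. Since $T$ and $P$ fix constants, we may subtract the value of $\psi$ at the point of evaluation. Then \eqref{W} and \eqref{comp} give
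\begin{equation}\label{TP}
\|(T-P)\psi\|_*+h^{-1}\|(T-P)\psi\|_\infty\le C\delta\|\psi\|_*.
\end{equation}

\begin{proposition}\label{Pstab}
Assume \eqref{H}. Let $R$ be smooth, $\psi=G_hR$, and $\Phi(z)=\int R\,\Gamma_z\,d\varpi$. Then
\[
\|\psi\|_*\le C(\|\Phi\|_*+h^2\|R\|_*),\qquad\|\psi\|_\infty\le\|\Phi\|_\infty+h^2\|R\|_\infty+C\delta\|\psi\|_*.
\]
Moreover, condition (a) of Lemma \ref{Lspec} holds.
\end{proposition}
\begin{proof}
Consider the form
\begin{align*}
\E(\psi,f)&=\int f(1+L)\psi\,d\varpi\\
&=\int\psi f\,d\varpi+\frac1{2h^2}\iint t(x,x')(\psi(x)-\psi(x'))(f(x)-f(x'))\,d\varpi\,d\varpi,
\end{align*}
and let $\E_0$ be the same form with $H_{h^2}$ and $dV$. Let $f\prec\vartheta$, where $\vartheta$ is $\theta$ or $\Theta$. Replace $t$, and then the two measures one at a time. By \eqref{W} and \eqref{comp},
\[
|(\E-\E_0)(\psi,f)|\le C\delta\|\psi\|_*\int\vartheta.
\]
Now $\E(\psi,\Gamma_z)=\Phi(z)$, $\E_0(\psi,\Gamma_z)=P\psi(z)$, and $(1+h^2)\psi=T\psi+h^2R$. Therefore
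\[
(1+h^2)\psi(z)=\Phi(z)+h^2R(z)+(T-P)\psi(z)-(\E-\E_0)(\psi,\Gamma_z).
\]
By \eqref{green} and \eqref{TP}, the last two terms are at most $C\delta\|\psi\|_*$ in $L^\infty$. They are at most $C\delta\log(1/h)\|\psi\|_*$ in $\|\cdot\|_*$, and can be absorbed. This proves both inequalities.

For $R=Tg$ we have $\|R\|_\infty+h\|R\|_*\le C\|g\|_\infty$, and $\|\Phi\|_*\le C\|g\|_\infty$ by the last bound in \eqref{green}. So $G_hT:C(M)\to C^1(M)$ is uniformly bounded. Since $G_h=(G_hT+h^2)/(1+h^2)$, condition (a) follows.
\end{proof}

For a smooth $u$, the error in Lemma \ref{Lspec}(b) is
\begin{equation}\label{res}
\psi=G_hR,\qquad R=-\Delta u-Lu.
\end{equation}

\section{Proof of Theorems \ref{T1}(i) and \ref{T2} -- designed landmarks}

We work on $\Omega$ and use \eqref{margin} with $\delta=h^\alpha$.

\begin{proposition}\label{Pideal}
Let $\nu=q^{-2}v\,dV$, where $\|v-1\|_{C^1}\le Ch^2$. Suppose that a positive measure $\nu'$ satisfies
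\begin{equation}\label{close}
\sup_{x,x'\in M}\Big|\int k(x,y)k(y,x')\,d(\nu'-\nu)(y)\Big|\le h^4.
\end{equation}
Then Roseland with landmark measure $\nu'$ satisfies $\Err_K\le Ch^2$.
\end{proposition}
\begin{proof}
The pair $(\mu,\nu)$ satisfies \eqref{H}, because $q=p+O(\delta)$. Passing from $\nu$ to $\nu'$ changes $T$ by $O(h^4)$ in operator norm, and hence changes $G_h$ by $O(h^2)$. By Lemma \ref{Lspec} and Proposition \ref{Pstab}, it suffices to show that $\|\psi\|_\infty\le C_uh^2$ in \eqref{res}, for the measure $\nu$.

\smallskip\noindent\textbf{Step 1: the drift.}
We claim that
\begin{equation}\label{drift}
\Pi_x(T\iota(x)-x)=O(h^3).
\end{equation}
For a unit vector $a\in T_xM$,
\[
r(x)\,a\cdot(T\iota(x)-x)=\int\frac{k(x,y)}{q(y)}\,a\cdot(\bar x(y)-x)\,v(y)\,dV(y).
\]
Split $a=\Pi_ya+\Pi_y^\perp a$. We have $|\Pi_y^\perp a|\le C|x-y|$ and $|\Pi_y^\perp(\bar x(y)-x)|\le C(h^2+|x-y|^2)$, so the normal part contributes $O(h^3)$. Since $h^2\nabla_y(k/q)=(k/q)\Pi_y(x-\bar x(y))$, the tangential part equals $h^2\int(k/q)\dv_y(v\Pi_ya)\,dV$. The vector $\Delta\iota$ is normal, so $\dv_y(\Pi_ya)=a\cdot\Delta\iota(y)=O(|x-y|)$. This proves \eqref{drift}. By Taylor's formula, it also gives $\|R\|_\infty\le C_u$.

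\smallskip\noindent\textbf{Step 2: reduction to $\Phi$.}
Let $f=\Gamma_z$ and write
\begin{equation}\label{tayl}
f(x')=f(x)+\nabla f(x)\cdot(x'-x)+F_x(x').
\end{equation}
By \eqref{green}, $h^j|\nabla^jF_x(x')|\le Ch^2\Theta(x)(1+|x-x'|/h)^{d+2}$ for all $j\ge0$. Hence $(T-P)F_x(x)=O(\delta h^2\Theta(x))$ by \eqref{W} and \eqref{comp}. The linear term contributes $O(h^3\theta(x))$, by \eqref{drift} and $\Pi_x(P\iota(x)-x)=O(h^4)$. Thus $|(L-L_0)f|\le C\delta\Theta$. By self-adjointness and \eqref{comp},
\[
\Phi(z)=\int\psi(1+L)f\,d\varpi=\int\psi H_{h^2}(z,\cdot)\,d\varpi+o(\|\psi\|_\infty)=T\psi(z)+o(\|\psi\|_\infty).
\]
Together with $(1+h^2)\psi=T\psi+h^2R$, this gives $\|\psi\|_\infty\le2\|\Phi\|_\infty+C_uh^2$.

\smallskip\noindent\textbf{Step 3: the bound on $\Phi$.}
Write $\equiv$ for equality up to $O(h^2\int\theta+h^2\delta\int\Theta)=O(h^2)$. Let $\Cov$ denote covariance in $x$ under the probability measure $k(x,y)\,d\mu(x)/q(y)$. Since $q^2\nu=v\,dV$,
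\[
-\Phi(z)=\int\big[A(f\Delta u)+h^{-2}\Cov(u,f)\big]v\,dV.
\]
The bracket is $O(\theta)$, so we may replace $v$ by $1$. Put $Z=\Pi_y(x-y)$. Its mean is $b=h^2\nabla\log q=O(h\delta)$.

Differentiate $Af$ and $\log q$ in the ambient variable $y$, and restrict to $M$. The second fundamental form enters the Hessians only through the normal part of $x-y$, which is $O(|x-y|^2)$. We obtain
\begin{gather*}
\nabla Af=h^{-2}\Cov(Z,f),\qquad\nabla^2Af=h^{-4}\Cov((Z-b)^{\otimes2},f)+O(\theta),\\
\nabla b=h^{-2}\Cov(Z,Z)-I+O(h^2).
\end{gather*}
With $S=\nabla^2u(y)$ we have $u(x)=u(y)+\nabla u(y)\cdot Z+\frac12S(Z,Z)+O(|x-y|^3)$. Therefore
\begin{align*}
h^{-2}\Cov(u,f)&=\nabla u\cdot\nabla Af+\tfrac{h^2}2S:\nabla^2Af+S(b,\nabla Af)+O(h^2\theta),\\
A(f\Delta u)&=Af\,(\Delta u+b\cdot\nabla\Delta u)+O(h^2\theta).
\end{align*}
The terms $\nabla u\cdot\nabla Af$ and $Af\,\Delta u$ cancel upon integration. One integration by parts gives $h^2\int S:\nabla^2Af\equiv0$. By \eqref{tayl}, $\nabla Af=\nabla f+\nabla_{\nabla f}b+O(h\Theta)$. Hence
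\[
-\Phi(z)\equiv\int b\cdot Y+\int S(b,\nabla_{\nabla f}b),\qquad Y=Af\,\nabla\Delta u+S\nabla f.
\]
Here $|Y|\le C\theta$ and $|\dv Y|\le C\Theta$. As $\log(q/p)=O(\delta)$,
\begin{align*}
\int b\cdot Y&=h^2\int\nabla\log p\cdot Y-h^2\int\log(q/p)\dv Y\equiv0,\\
\int S(b,\nabla_{\nabla f}b)&=-\frac12\int\big[S(b,b)\Delta f+(\nabla_{\nabla f}S)(b,b)\big]\equiv0.
\end{align*}
Thus $\|\Phi\|_\infty\le C_uh^2$.
\end{proof}

Put $\Lambda=c_*m^{1/d}$, with $c_*$ as in Lemma \ref{Lequal} and so small that $\dim V_\Lambda<m$. Given $B$, Lemma \ref{Lgauss}(a) shows that for $C_0$ large enough,
\begin{equation}\label{band}
\operatorname{dist}_{L^\infty}(g_{\ell,z},V_\Lambda)\le m^{-B}\qquad(\ell=1,2,\ z\in\R^D).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}(i)]
Take $v=1$, and apply Lemma \ref{Lequal} to $\nu/\nu(M)$. By \eqref{band}, the measure $\nu'=\frac{\nu(M)}m\sum_l\delta_{y_l}$ satisfies \eqref{close} with bound $Ch^{-2d}m^{-B}$, which is less than $h^4$ for large $B$. A small perturbation makes the points distinct. Apply Proposition \ref{Pideal}.
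\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Choose an integer $J$ with $\alpha J\ge2d+5$, and set $\kappa=(J+1)(d(J+1)+5)$. Let $v=\sum_{j=0}^{\kappa}(I-\mathcal K)^j1$. By (F1), $\|v-1\|_{C^1}\le Ch^2$ and $\mathcal Kv=1+O(h^{2\kappa+2})$.

\emph{Calibration implies the rate.} Given a calibrated set, let $\omega=(2\pi h^2)^{d/2}\sum_l\omega_l\delta_{y_l}$ and $\sigma=\omega-v\,dV$. Every ball of radius $h$ contains a data point, so it has $\omega$-mass $O(h^d)$. The function $F=\int k(\cdot,y)\,d\sigma(y)$ therefore satisfies $\|F\|_{C^j}\le Ch^{-j}$, and it is $O(h^{2\kappa})$ on $\X$. Lemma \ref{Lscat} with $j$ large and \eqref{margin} give $\|F\|_\infty\le Ch^{2\kappa}$. By Lemma \ref{Lgauss}(b), $|\int g_{\ell,z}\,d\sigma|\le Ch^{\kappa/\ell}$ for $\ell\le J+1$.

The landmark measure is proportional to $\nu'=q^{-2}\omega$, and $\nu'-\nu=q^{-2}\sigma$. Replace $q(y)^{-2}$ by its Taylor polynomial of degree $J-1$ in $q(y)-q(x)$. Since $|q(y)-q(x)|\le C(h^\alpha+|x-y|)$, this changes the integral in \eqref{close} by $O(h^{\alpha J-2d})$. Each function $k(x,\cdot)k(x',\cdot)q^{\ell-2}$ is a combination of functions $g_{\ell,z}$ with total weight at most $h^{-d\ell}$. So the left side of \eqref{close} is at most
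\[
Ch^{\alpha J-2d}+C\max_{2\le\ell\le J+1}h^{\kappa/\ell-d\ell}\le Ch^5,
\]
and Proposition \ref{Pideal} applies.

\emph{The selection procedure.} Apply Lemma \ref{Lscat} with $j$ large to the functions $k(x_i,\cdot)$. This gives a positive measure on $\X$ that integrates each of them to $1+O(h^{2\kappa+2})$, so step (1) is feasible. Any feasible $\omega^0$ has $\|\omega^0\|_1\le Ch^{-d}$, as above. By \eqref{band}, $\mathbf K$ is entrywise within $m^{-B}$ of a matrix of rank less than $m$, so $\|\mathbf K-\mathbf K'\|_2\le nm^{-B}$. Hence $\|\mathbf K(\omega-\omega^0)\|_\infty\le Cnm^{-B}h^{-d}$, which is less than $\epsilon^\kappa/2$ for large $B$.
\end{proof}

\section{Proof of Theorem \ref{T1}(ii) -- lower bounds}

\subsection{The bias cannot be designed away}
\begin{lemma}\label{Ljet}
Let $F\in C^\infty(M\times M)$ and $\gamma>0$. There is a finite sum $\Psi_x(x')=\sum_i\phi_i(x)u_i(x')$ with smooth $\phi_i$ such that $|F(x,x')-\Psi_x(x')|\le\gamma|x-x'|^5$.
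\end{lemma}
\begin{proof}
Eigenfunction expansions converge in $C^\infty$. By compactness, some fixed $V_\Lambda$ maps onto the space of $4$-jets at every $x$, and this bundle map has a smooth right inverse. Truncate the expansion of $F(x,\cdot)$ so that the remainder is small in $C^5$, uniformly in $x$. Use the right inverse to cancel the $4$-jet of the remainder at $x$. The new remainder is still small in $C^5$, and Taylor's formula applies.
\end{proof}

Apply the lemma with a small $\gamma$ to $|x-x'|^2$, to $|x-x'|^4$, and to the coordinates of $x'-x$. In the first two cases we may assume that $F/2\le\Psi\le2F$. Choose $K_0$ so that only $u_0,\dots,u_{K_0}$ occur, $\lambda_{K_0}\ge2$, and $\lambda_{K_0}<\lambda_{K_0+1}$. Then the $C^2$ norms of the $\phi_i$ are bounded independently of the choice of eigenbasis. Put $\eta=\Err_{K_0}$, which is at most $\Err_K$.

\begin{proposition}\label{Pbias}
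For all data, landmarks, weights and bandwidths, $\eta\ge c\min(h^2,1)$. If $\eta\le1$ and $h\le1$, then $|T\iota-\iota|\le C\eta$ on $\X$.
\end{proposition}
\begin{proof}
If $h\ge1$, then $\hat\lambda_{K_0}\le1$, so $\eta\ge1$. Let $h,\eta\le1$, and put $\psi_i=\hat u_i-u_i$ for an optimal basis. The eigenvalue equation gives $Tu_i=(1-h^2\lambda_i)u_i+(I-T)\psi_i+O(h^2\eta)$. Hence, for $x\in\X$,
\begin{equation}\label{jet}
T\Psi_x(x)=\Psi_x(x)+h^2\Delta\Psi_x(x)+\sum_i\phi_i(x)\,(I-T)\psi_i(x)+O(h^2\eta).
\end{equation}
Let $m_j(x)=T(|\cdot-x|^j)(x)$. The choice $F=|x-x'|^2$ gives $m_2\le C(h^2+\eta)$. The coordinates of $x'-x$ then give $|T\iota-\iota|\le C(h^2+\eta)$. By Taylor's formula, $|(I-T)\phi_i|\le C(h^2+\eta)$ on $\X$.

Suppose that $\eta\le h^2$. Normalize $\varpi$ to have mass one and integrate \eqref{jet}. By self-adjointness, $\int\phi_i(I-T)\psi_i\,d\varpi=O(h^2\eta)$. The functions $|x-x'|^2$ and $|x-x'|^4$ have Laplacians $2d$ and $0$ on the diagonal. Therefore
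\[
\int m_2\,d\varpi\ge dh^2-Ch^2\eta,\qquad\int m_4\,d\varpi\le Ch^2\eta.
\]
Since $(\int m_2\,d\varpi)^2\le\int m_4\,d\varpi$, we get $\eta\ge ch^2$. Both claims follow.
\end{proof}

\subsection{Small bandwidths}
Work on $\Omega$ and put $s=m^{-1/d}$. Suppose that $h\le s\sqrt{\log m}$ and $\eta\le s^{1+a}$. We show that $h\ge cs\sqrt{\log m}$, where $c$ depends on $a$. This proves the second bound in Theorem \ref{T1}(ii). We may assume that $a<\min(1,(1/\beta-1)/2)$.

\smallskip\noindent\textbf{Step 1: $\log r$ is nearly constant.}
If $h\ge C\rho_n$ with $C$ large, then Lemma \ref{Ldisc} and \eqref{W} give
\begin{equation}\label{shift}
q\asymp1,\qquad|\bar x(y)-y|\le Ch\big(h+(\rho_n/h)^{d/2}\big).
\end{equation}
If $h\le C\rho_n$, then the data points farther than $C'\rho_n\sqrt{\log n}$ from $y$ have relative weight at most $n^{-2}$ in $\bar x(y)$. In both cases $|\bar x(y)-y|\le s^{1+a}$ for all $y$. Also $\rho\le s^{1+a}$.

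Let $\nu_x$ be the probability measure $k(x,y)q(y)\,d\nu(y)/r(x)$, and let $g=h^2\log r$. Then
\[
T\iota(x)=\int\bar x\,d\nu_x,\qquad\nabla g(x)=\Pi_x\int(y-x)\,d\nu_x(y).
\]
By Proposition \ref{Pbias}, $|\nabla g|\le Cs^{1+a}$ on $\X$.

The function $g$ is a log-sum-exp of the functions $-|\cdot-y_l|^2/2$ plus constants, so $\nabla^2g\ge-C$. Given $x\in M$ with $\nabla g(x)\ne0$, take $x'\in\X$ within $\rho$ of $\exp_x(4\rho\nabla g/|\nabla g|)$. Semiconvexity at $x$ and at $x'$ gives
\[
2\rho|\nabla g(x)|-C\rho^2\le g(x')-g(x)\le5\rho|\nabla g(x')|+C\rho^2.
\]
Hence $|\nabla g|\le Cs^{1+a}$ on all of $M$.

\smallskip\noindent\textbf{Step 2: a hole.}
By volume comparison, some $x_0\in M$ has $|x_0-y_l|\ge c_0s$ for all $l$. By Step 1,
\begin{equation}\label{tail}
\nu_{x_0}(\{y_l\})\le e^{-|x_0-y_l|^2/2h^2}\,\frac{r(y_l)}{r(x_0)}\le e^{-|x_0-y_l|^2/4h^2}.
\end{equation}
Summing over $l$ gives $h\ge cs/\sqrt{\log m}$.

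Let $\tilde\nu$ be the image, under $y\mapsto\Pi_{x_0}(y-x_0)/h$, of $\nu_{x_0}$ restricted to $|y-x_0|\le h\log m$. For $\zeta\in T_{x_0}M$ with $|\zeta|\le\sqrt{\log m}$, take $x\in M$ near $x_0$ with $\Pi_{x_0}(x-x_0)=h\zeta$. Then
\[
\frac{r(x)}{r(x_0)}=\int\exp\Big(\frac{(x-x_0)\cdot(y-x_0)}{h^2}-\frac{|x-x_0|^2}{2h^2}\Big)\,d\nu_{x_0}(y).
\]
The left side is $1+O(s^a\log m)$ by Step 1. On the right, the landmarks with $|y-x_0|>h\log m$ contribute $O(m^{-1})$ by \eqref{tail}. For the others, the normal components change the exponent by $O(h^2\log^3m)$. With $\gamma=a/(2d)$ we obtain
\begin{equation}\label{mgf}
\Big|\int e^{\zeta\cdot\xi}\,d\tilde\nu(\xi)-e^{|\zeta|^2/2}\Big|\le m^{-\gamma}e^{|\zeta|^2/2}\qquad(|\zeta|\le\sqrt{\log m}).
\end{equation}

\smallskip\noindent\textbf{Step 3: the hole is small.}
Let $\Lambda^2=(\gamma/3)\log m$. For a unit vector $n_0$, consider the entire function $F(\tau)=\int e^{\tau n_0\cdot\xi}\,d\tilde\nu-e^{\tau^2/2}$. By \eqref{mgf}, $|F|\le3e^{\Lambda^2/2}$ on the disc $|\tau|\le\Lambda$, and $|F|\le m^{-\gamma}e^{\Lambda^2/2}$ on its real diameter. In each half disc, the harmonic measure of the diameter seen from $it$ is $1-\frac4\pi\arctan(|t|/\Lambda)$. This is at least $1/3$ for $|t|\le\Lambda/2$. The two-constants theorem gives $|F(it)|\le3m^{-\gamma/6}$ for these $t$. So the Fourier transform of $\tilde\nu$ is within $3m^{-\gamma/6}$ of that of the standard Gaussian on the ball of radius $\Lambda/2$.

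Fix a real Schwartz function $\chi\ne0$ on $\R^d$ with $\hat\chi$ supported in $B(0,1/4)$. Fix $a_0$ so large that $\varphi(\xi)=(a_0^2-|\xi|^2)\chi(\xi)^2$ has positive integral. Fourier inversion gives
\[
\int\varphi(\Lambda\xi)\,d\tilde\nu(\xi)=(2\pi)^{-d/2}\Lambda^{-d}\Big(\int\varphi+o(1)\Big)+O(m^{-\gamma/6})>0.
\]
Since $\varphi\le0$ outside $B(0,a_0)$, some landmark lies within $2a_0h/\Lambda$ of $x_0$. Hence $c_0s\le2a_0h/\Lambda$, that is, $h\ge cs\sqrt{\log m}$.

This proves (ii). The last assertion of Theorem \ref{T1} follows from (i) and from (ii) with $a=1/2$. \qed

\section{Proof of Theorem \ref{T3} -- random landmarks}

Let $\nu$ be the empirical measure of $\Y$ multiplied by $\int p^{-2}\,dV$, and let $N=mh^d$.

\subsection{The upper bound}
By Lemma \ref{Ldisc} for both samples, \eqref{H} holds with $\delta=h+\sqrt{\log m/N}$, with probability $1-O(m^{-2})$. Let $R$ and $\psi$ be as in \eqref{res}. Since $h^2R=(T-P)u+(Pu-u-h^2\Delta u)$, \eqref{TP} gives $h^2\|R\|_*\le C\delta$ and $h^2\|R\|_\infty\le Ch\delta$.

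Let $f\prec\vartheta$ be deterministic, where $\vartheta$ is $\theta$ or $\Theta$. Then $\int Rf\,d\varpi$ is the integral of
\[
-k(x,y)k(x',y)\Big[f(x)\Delta u(x)+\frac{(u(x)-u(x'))(f(x)-f(x'))}{2h^2}\Big]
\]
against $d\mu(x)\,d\mu(x')\,d\nu(y)$. This integrand and all its derivatives, scaled by powers of $h$, are bounded by $C\vartheta(y)h^{-2d}e^{-(|x-y|+|x'-y|)/h}$. Write each of the three measures as its mean plus a centered part, and expand.

The term with no centered part equals
\[
\int fp\,\Big[\frac{\mathcal K(p^{-2}\mathcal K(pu))-u\,\mathcal K(p^{-2}\mathcal Kp)}{h^2}-\Delta u\,\mathcal K(p^{-2}\mathcal Kp)\Big]dV.
\]
It is $O(h^2\int\vartheta)$ by (F1); this is the bias estimate of \cite{SW}. By \eqref{W} in each variable, a term with $j\ge1$ centered parts is $O(\delta^j\int\vartheta)$. With \eqref{green} and Proposition \ref{Pstab}, this already gives $\|\psi\|_*\le C_u\delta\log(1/h)\to0$ for every smooth $u$.

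Each term with exactly one centered part is an average of at least $m$ independent centered variables. They come from a deterministic function bounded by $C\vartheta$. By Bernstein's inequality, the term is at most
\[
C\sqrt{\frac{\log m}m}\,\|\vartheta\|_2+C\frac{\log m}m\|\vartheta\|_\infty\le C\sqrt{\frac{\log m}m}\,\|\vartheta\|_2+C\delta^2,
\]
except with probability $m^{-B}$, where $B$ is arbitrary and $C$ depends on $B$.

Apply this for $u$ in a basis of $U$, with $f=\Gamma_z$ and $f=h^{i-1}\nabla_z^i\Gamma_z$ for $1\le i\le d+1$. A net of polynomial size makes the bounds uniform in $z$, since all Lipschitz constants in $z$ are polynomial in $m$. As $\|\Theta\|_2\le Ch^{-d/2}$, we get $\|\Phi\|_*\le C\delta$, and so $\|\psi\|_*\le C\delta$. The second inequality of Proposition \ref{Pstab} then gives
\[
\|\psi\|_\infty\le C\delta^2+C\sqrt{\log m/m}\,\sup_z\|\theta\|_2.
\]
Here $\|\theta\|_2^2$ is $O(h^{2-d})$ for $d\ge3$, $O(\log m)$ for $d=2$, and $O(1)$ for $d=1$. For $d\ge3$, the last term is therefore at most $Ch\delta\le C\delta^2$. Lemma \ref{Lspec} proves (i). \qed

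\subsection{The lower bound}
Let $d\ge3$ and $\eta_m=(\log m/m)^{2/(d+2)}$. By Theorem \ref{T1}(ii) with $a=1/10$, we may assume that $h^2\le\eta_m$ and $N\ge c(\log m)^{3/2}$. We may also assume that $\eta=\Err_{K_0}\le1$. Condition on $\X$ in $\Omega$. By \eqref{shift}, $q\asymp1$ and $\bar x(y)-y=o(h)$. By Lemma \ref{Ldisc} for $\Y$, we have $\sum_lK_\epsilon(x,y_l)\le CN$ for all $x$, with probability $1-O(m^{-2})$.

For some $c_1>0$, choose at least $m^{2c_1}$ data points $z_j$ at mutual distances greater than $3h\log m$. Choose unit vectors $a_j\in T_{z_j}M$, and put
\[
\xi_j(y)=K_\epsilon(z_j,y)\,q(y)\,\frac{a_j\cdot(\bar x(y)-z_j)}h\,\mathbf 1_{\{|y-z_j|\le h\log m\}},\qquad S_j=\sum_l\xi_j(y_l).
\]
Then $|\xi_j|\le C$ and $m\int\xi_j^2p_Y\asymp N$. We choose the sign of $a_j$ so that $\int\xi_jp_Y\ge0$. Proposition \ref{Pbias} gives
\begin{equation}\label{Sj}
\max_jS_j\le CN\eta/h+1.
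\end{equation}

Now replace $\Y$ by a Poisson process of intensity $mp_Y$. The $S_j$ become independent, and for $0<t\le2$,
\[
\phi(t):=\log\mathbb E\,e^{t(S_j-\mathbb ES_j)}=m\int(e^{t\xi_j}-1-t\xi_j)\,p_Y\asymp Nt^2.
\]
Take $t^2=c_2\log m/N$ with $c_2$ small. By the Paley--Zygmund inequality,
\[
S_j\ge\frac{\phi(t)-\log2}t\ge c\sqrt{N\log m}
\]
with probability at least $\frac14e^{-\phi(2t)}\ge m^{-c_1}$. So this fails for all $j$ with probability at most $\exp(-m^{c_1})$. Conditioning the process to have $m$ points multiplies this bound by at most $C\sqrt m$. By \eqref{Sj} and $h^2\le\eta_m$,
\[
\eta\ge c\,h^{1-d/2}\sqrt{\log m/m}\ge c\,\eta_m.
\]

Finally, let $d\le2$, and fix a nonzero eigenfunction $u$ for $\lambda_1$. Since $\int\hat u_i\,d\varpi=0$ for $i\ge1$, we have $|\int u\,d\varpi|\le C\eta\,\varpi(M)\le C'\eta$. Conditionally on $\X$, the quantity $\int u\,d\varpi=\int q^2Au\,d\nu$ is a constant times an average of $m$ bounded i.i.d.\ variables. Their variance is bounded below, because $q^2Au\to p^2u$ uniformly and $u$ changes sign. The Berry--Esseen theorem gives $\mathbb P(\eta\le tm^{-1/2})\le Ct+o(1)$. \qed

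\end{document}
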